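\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\cT}{\overline{T}_{n,\alpha}}

\title{A Resolution of the Bougard--Joret Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,\alpha,k)$ be the least number of edges in a $k$-connected graph with $n$ vertices and independence number $\alpha$. For $k\geq 3$, Bougard and Joret conjectured one formula for $f$ when $n>k\alpha$ and another when $n\leq k\alpha$. We prove the formula for $n>k\alpha$ in full: $k$-connectivity costs exactly $\lceil k\alpha/2\rceil$ edges more than the bound in Tur\'an's Theorem. The formula for $n\leq k\alpha$ fails infinitely often, but we prove it whenever $\alpha\geq k^2$.
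\end{abstract}

\section{Introduction}

This paper is about the price of connectivity in Tur\'an's Theorem. Unless we say otherwise, $n$, $\alpha$ and $k$ are integers with $\alpha\geq2$, $k\geq3$ and $n\geq\alpha+k$.

\begin{definition}
We write $f(n,\alpha,k)$ for the least number of edges in a $k$-connected graph with $n$ vertices and independence number $\alpha$, and call a graph attaining it \emph{minimum}. We write $\cT$ for the disjoint union of $\alpha$ cliques, with $n$ vertices in total, whose sizes differ by at most one. Its number of edges is $t(n,\alpha)$.
\end{definition}

The problem of finding $f$ goes back to Ore \cite{Ore}, who posed it for connected graphs. Bougard and Joret \cite{BJ} solved it for $2$-connected graphs and conjectured the answer for every $k\geq3$. Their conjecture has two halves, whose formulas agree at $n=k\alpha$.

\begin{conjecture}[Bougard--Joret, large order]\label{large}
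If $n\geq k\alpha$, then $f(n,\alpha,k)=t(n,\alpha)+\lceil k\alpha/2\rceil$.
\end{conjecture}

\begin{conjecture}[Bougard--Joret, small order]\label{small}
If $2\alpha\leq n\leq k\alpha$, then $f(n,\alpha,k)=\lceil nk/2\rceil$.
\end{conjecture}

Section \ref{prev} describes what was known. Our main result confirms Conjecture \ref{large} and identifies the structure of the minimum graphs in most of its range.

\begin{theorem}\label{largethm}
If $n\geq k\alpha$, then $f(n,\alpha,k)=t(n,\alpha)+\lceil k\alpha/2\rceil$. If $n\geq(k+1)\alpha$, then every minimum graph has $\cT$ as a spanning subgraph.
\end{theorem}

Conjecture \ref{small} is false; Observation \ref{counter} gives two infinite families of counterexamples. However, for each $k$ it has only finitely many exceptions.

\begin{theorem}\label{smallthm}
If $2\alpha\leq n\leq k\alpha$ and $\alpha\geq k^2$, then $f(n,\alpha,k)=\lceil nk/2\rceil$.
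\end{theorem}

We do not determine $f$ in all of the remaining cases, which have $\alpha<k^2$ and $n<k\alpha$.

Our starting point is the proof of the $(n,k,t)$-conjectures by Baumann and Briggs \cite{BB}. They fix the independence number, take a maximum independent set $S$, and charge to every other vertex an edge into $S$. Vertices with the same unique neighbor in $S$ must be adjacent, since otherwise an exchange would enlarge $S$. In this way the graph is compared with a disjoint union of cliques rooted in $S$. Lemma \ref{private} is a weighted form of this argument.

Their induction deletes $S$, and that step does not respect connectivity. For example, the triangular prism is $3$-connected, but deleting a maximum independent set leaves a path. We therefore induct on a different class, the graphs whose independence number is not additive over any nontrivial partition of the vertices. Theorem \ref{largethm} follows from a bound for these graphs (Theorem \ref{mainthm}).

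\section{Previous Results}\label{prev}

The assumption $n\geq\alpha+k$ is necessary, because a vertex of a maximum independent set needs $k$ neighbors outside that set. There are two immediate lower bounds.
\begin{itemize}
\item Every degree is at least $k$, so $f(n,\alpha,k)\geq\lceil nk/2\rceil$.
\item By Tur\'an's Theorem \cite{Turan}, applied to the complement, $f(n,\alpha,k)\geq t(n,\alpha)$.
\end{itemize}

Christophe et al.\ \cite{Chr} and Gitler and Valencia \cite{GV} independently answered Ore's question by showing that $f(n,\alpha,1)=t(n,\alpha)+\alpha-1$. Bougard and Joret \cite{BJ} proved that $f(n,\alpha,2)=t(n,\alpha)+\alpha$ for $n\geq2\alpha$ and classified the minimum graphs; see \cite{Wang} for a recent use of this classification.

If the vertices of a $k$-connected graph can be partitioned into $\alpha$ cliques, then at least $k$ edges leave each clique, and the lower bound in Conjecture \ref{large} follows. For the other graphs there is the following result.

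\begin{theorem}[Brouwer \cite{Brouwer}]
Let $G$ have $n\geq2\alpha+1$ vertices and independence number at most $\alpha$. If $V(G)$ cannot be partitioned into $\alpha$ cliques, then $G$ has at least $t(n,\alpha)+\lfloor n/\alpha\rfloor-1$ edges.
\end{theorem}

As noted in \cite{BJ}, this yields Conjecture \ref{large} once $n$ is at least about $k\alpha^2/2$. Two other results are close to ours. Kelly and Postle \cite{KP1,KP2} strengthened the Caro--Wei bound for graphs with no heavy clique, replacing $1/(d(v)+1)$ by $1/(d(v)+1/2)$. With suitable weights, their theorem gives the conjectured lower bound for $n\geq2k\alpha$, but their constant $1/2$ cannot be improved. At the other end, a graph with $n=k\alpha+1$ is not $k$-colorable, and here the problem is closely related to Dirac's bound on the size of color-critical graphs \cite{Dirac}. In particular, a proof of Conjecture \ref{large} has to contain the form of Brooks' Theorem which says that a $k$-connected, $k$-regular, noncomplete graph has $n\leq k\alpha$.

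The second statement of Theorem \ref{largethm} does not extend to all $n\geq k\alpha$.

\begin{example}\label{square}
The square of the $8$-cycle is $4$-connected and has independence number $2$. It has $16=t(8,2)+4$ edges, so it is minimum. It contains no $K_4$.
\end{example}

Finally, $t(n,\alpha)$ is piecewise linear in $n$, since each vertex added to a clique of size $q$ brings $q$ edges.

\begin{observation}\label{linear}
If $q=\lfloor n/\alpha\rfloor$, then $2t(n,\alpha)=2qn-q(q+1)\alpha$.
\end{observation}

\section{The Proof}

Let $G$ be a graph with vertex set $V$, and let $U\subseteq V$. We write $\alpha(U)$ for the independence number of $G[U]$, $\partial(U)$ for the number of edges with exactly one end in $U$, and $B(U)$ for the set of vertices of $U$ with a neighbor outside $U$.

\begin{definition}
A \emph{splitting} of $U$ is a partition of $U$ into nonempty sets $C_1,\dots,C_m$ with $\sum_i\alpha(C_i)=\alpha(U)$. A nonempty set is \emph{indecomposable} if it has no splitting with $m\geq2$. The graph $G$ is indecomposable if $V$ is.
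\end{definition}

These sets play the role that components of $\alpha$-critical graphs play in \cite{BJ}. Every nonempty set has a splitting into indecomposable parts: take a splitting with as many parts as possible. If $G$ is indecomposable, then
\begin{equation}\label{strict}
\alpha(U)+\alpha(V\setminus U)>\alpha(G)\qquad\text{whenever }\emptyset\neq U\subsetneq V.
\end{equation}
In particular, deleting one vertex from an indecomposable graph with at least two vertices does not change its independence number.

Fix an integer $q\geq3$. Give each vertex the \emph{weight} $w(v)=2q-d(v)$, and define the \emph{surplus} of $U$ by
\[
\sigma(U)=q^2\alpha(U)-w(U),\qquad\text{where } w(U)=\sum_{v\in U}w(v).
\]
Surplus is additive over splittings. We put
\[
\sigma(G)=\sigma(V)=q^2\alpha(G)-2q|V|+2|E(G)|.
\]
Thus $\sigma(G[U])$ uses degrees in $G[U]$, while $\sigma(U)$ uses degrees in $G$, and
\begin{equation}\label{boundary}
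\sigma(U)=\sigma(G[U])+\partial(U).
\end{equation}
For a clique $K$ with $p$ vertices this gives
\begin{equation}\label{clique}
\sigma(K)=(q-p)^2+(\partial(K)-p).
\end{equation}

We begin with an exchange argument.

\begin{lemma}\label{exchange}
Let $G$ be indecomposable and let $\emptyset\neq U\subsetneq V$.
\begin{enumerate}[a)]
\item Every maximum independent set of $G[U]$ meets $B(U)$.
\item If $U$ is a clique, then $B(U)=U$, and both terms in \eqref{clique} are nonnegative.
\item If $U$ is indecomposable and is not a clique, then $|B(U)|\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximum independent set of $G[U]$ that avoids $B(U)$ could be added to a maximum independent set of $G-U$, contradicting \eqref{strict}. This proves (a), and (b) follows. For (c), no single vertex meets all maximum independent sets of $G[U]$, because deleting it does not change $\alpha(U)$.
\end{proof}

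Next we remove small degrees by duplicating vertices, as in Zykov symmetrization.

\begin{lemma}\label{twins}
Let $G$ be indecomposable. There is an indecomposable graph $G'$ with minimum degree at least $q$ such that $\alpha(G')=\alpha(G)$ and $\sigma(G')\leq\sigma(G)$. If $G$ is $3$-connected, then so is $G'$.
\end{lemma}

\begin{proof}
Suppose $d(v)<q$, and add a \emph{twin} $v'$ whose neighborhood is $N[v]$. The independence number is unchanged, and the surplus changes by $2(d(v)+1)-2q\leq0$. Adding a vertex of degree at least $3$ preserves $3$-connectivity. The partition into $\{v'\}$ and $V$ is not a splitting of the new graph, and any other splitting with at least two parts would give such a splitting of $G$. So the new graph is indecomposable.

Treat the original vertices in turn, adding twins of each until its degree is at least $q$. Twins have equal degrees, so the final graph is as required.
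\end{proof}

The following lemma is where we use the argument of \cite{BB}. A similar count appears in work of Fajtlowicz \cite{Faj}.

\begin{lemma}\label{private}
If $G$ has minimum degree at least $q$ and $\sigma(G)<0$, then there are a vertex $s$ and a clique $K$ containing $s$ with $|N[s]\setminus K|\leq1$.
\end{lemma}

\begin{proof}
Every weight is at most $q$. Let $L$ be the set of vertices of degree at most $2q$, so that $w(V)\leq w(L)$. Among the maximum independent sets of $G[L]$, let $S$ have the least degree sum. Every vertex of $L\setminus S$ has a neighbor in $S$.

For $s\in S$, let $K_s$ consist of $s$ and the vertices of $L\setminus S$ whose only neighbor in $S$ is $s$. Two nonadjacent vertices of $K_s$ could replace $s$ and enlarge $S$, so $K_s$ is a clique. Any one vertex of $K_s$ can replace $s$, so all vertices of $K_s$ have degree at least $d(s)$. Put $p_s=|K_s|$ and $r_s=|N[s]\setminus K_s|$, so that $d(s)=p_s-1+r_s$. Each vertex of $L$ that lies in no $K_s$ has at least two neighbors in $S$. Therefore
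\[
w(V)\leq\sum_{s\in S}g(p_s,r_s),\qquad\text{where } g(p,r)=p(2q+1-p-r)+\frac{qr}{2}.
\]

Suppose that $r_s\geq2$ for all $s$. Since $d(s)\leq2q$, we also have $r_s\leq2q+1-p_s$. The function $g$ is linear in $r$, and for every integer $p\geq1$,
\begin{align*}
g(p,2)&=q^2-(q-p)(q-p-1)\leq q^2,\\
g(p,2q+1-p)&=q(2q+1-p)/2\leq q^2.
\end{align*}
Hence $w(V)\leq q^2|S|\leq q^2\alpha(G)$, contrary to $\sigma(G)<0$.
\end{proof}

This lemma will supply a vertex $u$ whose deletion leaves a graph that splits. To count edges in that situation, call a set $U$ \emph{plain} if every $b\in B(U)$ is the only vertex of $B(U)$ in some maximum independent set of $G[U]$. Cliques are plain. The use of Hall's Theorem below follows the proof of Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}.

\begin{lemma}\label{hall}
Let $G$ be indecomposable, let $u\in V$, and let $C_1,\dots,C_m$ be a splitting of $V\setminus\{u\}$ into $m\geq2$ plain sets. Put $Z_i=B(C_i)\setminus N(u)$ and $Z=\bigcup_iZ_i$. Let $c$ be the number of edges of $G$ joining different sets $C_i$, and let $F$ be the graph on $Z$ formed by those among them with both ends in $Z$. Then:
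\begin{enumerate}[a)]
\item no independent set meets all of $Z_1,\dots,Z_m$;
\item $F$ has at most $m-1$ components, so $c\geq|E(F)|\geq|Z|-m+1$;
\item if every $C_i$ is a clique, then
\[
\sigma(G)\geq(m-2)(q-2)-2+2(c-|Z|+m-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\sum_i\alpha(C_i)=\alpha(G)$. Call $J\subseteq[m]$ \emph{free} if some independent set meets $Z_i$ for every $i\in J$.

Suppose $[m]$ is free, as witnessed by vertices $z_i\in Z_i$. Choose a maximum independent set of each $G[C_i]$ that meets $B(C_i)$ only in $z_i$. These sets and $u$ together form an independent set of size $\alpha(G)+1$. This contradiction proves (a).

On the other hand, every proper subset $J$ of $[m]$ is free. To see this, let $W=\{u\}\cup\bigcup_{i\in J}C_i$. By \eqref{strict}, $\alpha(W)>\sum_{i\in J}\alpha(C_i)$. So a maximum independent set of $G[W]$ consists of $u$ and a maximum independent set of each $G[C_i]$ with $i\in J$. By Lemma \ref{exchange}(a), it meets $Z_i$ for each $i\in J$.

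Let $\Gamma(J)$ be the set of components of $F$ that meet $\bigcup_{i\in J}Z_i$. Suppose $F$ has at least $m$ components. Then $|J|-|\Gamma(J)|$ is at most $0$ for $J=[m]$ and is $0$ for $J=\emptyset$, so some proper subset $J$ maximizes it. By maximality, $|\Gamma(J')\setminus\Gamma(J)|\geq|J'|$ for every $J'$ disjoint from $J$. Hall's Theorem now gives vertices $z_i\in Z_i$, for $i\notin J$, that lie in distinct components outside $\Gamma(J)$. Since $J$ is free, it follows that $[m]$ is free. This proves (b).

For (c), let $p_i=|C_i|$. By Lemma \ref{exchange}(b), $d(u)=\sum_ip_i-|Z|$. Also $\sum_i\partial(C_i)=d(u)+2c$. So \eqref{clique} gives
\begin{align*}
\sigma(G)=\sum_i\sigma(C_i)-w(u)&=\sum_i\bigl((q-p_i)^2+p_i\bigr)+2(c-|Z|)-2q\\
&\geq(m-2)q+2(c-|Z|),
\end{align*}
because $(q-p_i)^2\geq q-p_i$. This is the stated bound.
\end{proof}

Our last lemma shows that the bound we want, once known for subgraphs, improves itself.

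\begin{lemma}\label{subsets}
Let $G$ be indecomposable with minimum degree at least $q$, and let $U\subsetneq V$. Suppose that $\sigma(H)\geq-2$ for every indecomposable noncomplete induced subgraph $H$ of $G[U]$. Then:
\begin{enumerate}[a)]
\item $\sigma(U')\geq0$ for every $U'\subseteq U$;
\item if $U$ is indecomposable and is not a clique, then $\sigma(U)\geq q-2$, and equality implies that $U$ is plain and $|B(U)|=\partial(U)=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split $U'$ into indecomposable parts. A part that is a clique has nonnegative surplus by Lemma \ref{exchange}(b). Any other part $C$ has $\sigma(C)\geq\partial(C)-2\geq0$ by \eqref{boundary} and Lemma \ref{exchange}(c).

For (b), suppose $\sigma(U)\leq q-2$. If $P\subseteq U$ meets every maximum independent set of $G[U]$, then (a) gives
\[
\sigma(U)\geq\sigma(U\setminus P)+q^2-w(P)\geq q^2-q|P|,
\]
so $|P|\geq q$. By Lemma \ref{exchange}(a) this applies to $P=B(U)$. Hence
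\[
\sigma(U)\geq\partial(U)-2\geq|B(U)|-2\geq q-2,
\]
with equality throughout. For $b\in B(U)$, the set $B(U)\setminus\{b\}$ has only $q-1$ vertices, so some maximum independent set of $G[U]$ avoids it. That set contains $b$, so $U$ is plain.
\end{proof}

We can now prove the bound on which Theorem \ref{largethm} rests.

\begin{theorem}\label{mainthm}
Let $q\geq3$, and let $G$ be indecomposable and not complete. Then $\sigma(G)\geq-2$. If $G$ is $3$-connected, then $\sigma(G)\geq0$.
\end{theorem}

\begin{proof}
By Lemma \ref{twins}, in both statements we may assume that $G$ has minimum degree at least $q$. We may also assume that $\sigma(G)<0$.

We prove the first statement by induction on $\alpha(G)$. Let $s$ and $K$ be given by Lemma \ref{private}. By Lemma \ref{exchange}(b), $s$ has a neighbor $u$ outside $K$, so $N[s]=K\cup\{u\}$. Put $U=V\setminus N[s]$. Then
\[
\alpha(G)=\alpha(V\setminus\{u\})\leq1+\alpha(U)\leq\alpha(G).
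\]
So $\alpha(U)=\alpha(G)-1\geq1$, and $V\setminus\{u\}$ has a splitting into indecomposable sets $C_1=K,C_2,\dots,C_m$ with $m\geq2$. The induction hypothesis allows us to apply Lemma \ref{subsets} to each $C_i$. If some $C_i$ is not a clique, then
\[
\sigma(G)=\sum_i\sigma(C_i)-w(u)\geq(q-2)-q=-2.
\]
If every $C_i$ is a clique, then $\sigma(G)\geq-2$ by Lemma \ref{hall}(b) and (c). This proves the first statement. From now on, Lemma \ref{subsets} applies to every proper subset of $V$.

Now let $G$ be $3$-connected; we seek a contradiction. If $G$ were $q$-regular, then $\sigma(G)$ would be a multiple of $q\geq3$, whereas $\sigma(G)\in\{-2,-1\}$. So some vertex $u$ has $d(u)\geq q+1$. Split $V\setminus\{u\}$ into indecomposable sets $C_1,\dots,C_m$. Their surpluses are nonnegative, and
\begin{equation}\label{budget}
\sum_i\sigma(C_i)=\sigma(G)+w(u)\leq-1+(q-1)=q-2.
\end{equation}
We use the notation of Lemma \ref{hall} and consider two cases.

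Suppose first that $C_1$, say, is not a clique. By Lemma \ref{subsets}(b), equality holds in \eqref{budget}. So $d(u)=q+1$, $\sigma(C_1)=q-2$, and every other part has surplus $0$. The other parts are therefore cliques. By Lemma \ref{subsets}(b) and \eqref{clique}, every $C_i$ is plain and has $|B(C_i)|=\partial(C_i)=q$. We have $m\geq2$, because $\partial(V\setminus\{u\})=q+1$. Furthermore,
\[
|Z|=mq-d(u)=\sum_i\partial(C_i)-d(u)=2c.
\]
Lemma \ref{hall}(b) now gives $c\leq m-1$. But $G-u$ is $2$-connected, so at least two of its edges leave each $C_i$, and $c\geq m$. This is a contradiction.

Suppose instead that every $C_i$ is a clique, so $m=\alpha(G)\geq2$. As $\sigma(G)<0$, Lemma \ref{hall}(b) and (c) force $c=|E(F)|=|Z|-m+1$. Thus $F$ is a forest, and it contains every edge joining two of the cliques. No $C_i$ is a single vertex, since its surplus would be at least $(q-1)^2$, contrary to \eqref{budget}. Because $G-u$ is $2$-connected, each $C_i$ has at least two vertices with neighbors in other cliques. So $|Z_i|\geq2$ for all $i$.

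If $m=2$, then Lemma \ref{hall}(a) says that all edges between $Z_1$ and $Z_2$ are present, and $F$ contains a $4$-cycle. So $m\geq3$. By \eqref{budget} and \eqref{clique},
\[
q-2\geq\sum_i\bigl(\partial(C_i)-|C_i|\bigr)=2c-|Z|=|Z|-2m+2\geq2.
\]
So $q\geq4$, and Lemma \ref{hall}(c) gives $\sigma(G)\geq(m-2)(q-2)-2\geq0$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largethm}]
Let $G$ be $k$-connected with $n\geq k\alpha$ vertices and independence number $\alpha$. Take $q=\lfloor n/\alpha\rfloor\geq k$. By Observation \ref{linear},
\begin{equation}\label{excess}
2\bigl(|E(G)|-t(n,\alpha)\bigr)-k\alpha=\sigma(G)+(q-k)\alpha.
\end{equation}
If $G$ is indecomposable, the right side is at least $(q-k)\alpha$ by Theorem \ref{mainthm}. Otherwise, split $V$ into at least two indecomposable parts. At least $k$ edges leave each part $C$, and the right side of \eqref{excess} is the sum of the terms $\sigma(C)+(q-k)\alpha(C)$.
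\begin{itemize}
\item If $C$ is a clique with $p$ vertices, its term is at least $(q-p)(q-p+1)$, by \eqref{clique}.
\item If $C$ is not a clique, its term is at least $k-2+2(q-k)$, by \eqref{boundary} and Theorem \ref{mainthm}.
\end{itemize}
All of these bounds are nonnegative, so $|E(G)|\geq t(n,\alpha)+\lceil k\alpha/2\rceil$. If equality holds, then \eqref{excess} is at most $1$. When $q\geq k+1$, this forces $G$ to split into cliques with $q$ or $q+1$ vertices, so $G$ contains $\cT$.

It remains to attain the bound. We use a multigraph version $R$ of Harary's graphs \cite{Harary}, with vertex set $\mathbb Z_\alpha$. For each $i$, take $\lfloor k/2\rfloor$ \emph{cycle edges} from $i$ to $i+1$. Put $h=\lfloor\alpha/2\rfloor$. If $k$ is odd, also take a \emph{chord} joining $i$ to $i+h$ for each $0\leq i<\lceil\alpha/2\rceil$. Then $R$ has $\lceil k\alpha/2\rceil$ edges. Every degree is $k$, except that $h$ has degree $k+1$ when $k\alpha$ is odd.

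A cut of $R$ that crosses the cycle in at least four places has at least $4\lfloor k/2\rfloor\geq k+1$ edges. Any other cut separates an arc of at most $h$ vertices from the rest. If $k$ is odd, some chord leaves this arc. So every cut has at least $k$ edges.

Let $Q_i$, for $i\in\mathbb Z_\alpha$, be the cliques of $\cT$; each has at least $k$ vertices. Form $G$ by adding an edge between $Q_i$ and $Q_j$ for each edge $ij$ of $R$. We give all added edges distinct ends, with one exception: if $k\alpha$ is odd, a cycle edge from $h-1$ to $h$ and a cycle edge from $h$ to $h+1$ share an end $z\in Q_h$.

Suppose that a set $X$ of at most $k-1$ vertices disconnects $G$. Every $Q_i$ keeps a vertex, so $X$ meets all edges of some cut of $R$. This cut must have exactly $k$ edges and contain both added edges at $z$. It then crosses the cycle only on the two sides of $h$, so it consists of the $k+1$ edges at $h$, a contradiction. Hence $G$ is $k$-connected.

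Finally, choose in each $Q_i$ the end of a cycle edge from $i$ to $i+1$, except that in $Q_h$ we choose the end of a chord if $k\alpha$ is odd. The chosen vertices are independent. Since $\alpha$ cliques cover $G$, we have $\alpha(G)=\alpha$.
\end{proof}

For small order we again join $\alpha$ cliques, but now every vertex needs outside neighbors. We use a theorem of Wang and Kleitman \cite{WK}: a graphic sequence $D_1\geq\dots\geq D_N$ is the degree sequence of a $k$-connected simple graph if and only if $D_N\geq k$ and
\begin{equation}\label{wk}
\frac12\sum_{i=1}^ND_i-\sum_{i=1}^{k-1}D_i+\binom{k-1}{2}\geq N-k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{smallthm}]
Only the upper bound needs proof. Let $Q_1,\dots,Q_\alpha$ be the cliques of $\cT$. Put $p_i=|Q_i|$ and $r_i=k+1-p_i$, and note that $2\leq p_i\leq k$. Let $D_i=p_ir_i$, except that one $D_i$ is increased by $1$ if $nk$ is odd. Then $\sum_iD_i$ is even. Let $a$ and $b$ be the largest and smallest $D_i$. As the $p_i$ differ by at most one,
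\[
k\leq b\leq\frac{(k+1)^2}{4},\qquad a\leq b+k-1,\qquad a\leq\frac{(k+1)^2}{4}+1\leq\alpha-1.
\]

We check that the sequence is graphic, using the Erd\H{o}s--Gallai conditions \cite{EG} as in \cite{ZZ}. For $j\leq b$, the $j$th condition follows from $a\leq\alpha-1$. For $j>b$, it follows from $ja\leq j(j-1)+b(\alpha-j)$. This quadratic inequality holds for all $j$ because
\[
(a+b+1)^2\leq9b^2\leq4bk^2\leq4b\alpha.
\]
With $N=\alpha$, the left side of \eqref{wk} is at least $\frac12k(\alpha-k+1)-\frac12(k-1)a+\binom{k-1}{2}$. So \eqref{wk} follows from $(k-2)\alpha\geq(k-1)a-2$. By our bounds on $\alpha$ and $a$, this in turn follows from $3k^3-9k^2-3k+13\geq0$, which holds for $k\geq3$. Thus there is a $k$-connected simple graph $R$ on $[\alpha]$ in which $i$ has degree $D_i$.

Orient $R$ so that each $i$ has outdegree at least $\lfloor D_i/2\rfloor\geq r_i$. Choose $s_i\in Q_i$. Form $G$ by adding an edge between $Q_i$ and $Q_j$ for each edge $ij$ of $R$. We attach $r_i$ of the edges directed out of $i$ to $s_i$. The remaining edges at $i$ are distributed so that every other vertex of $Q_i$ receives at least $r_i$ of them. Then $G$ has $\lceil nk/2\rceil$ edges. The vertices $s_i$ are independent, so $\alpha(G)=\alpha$.

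Let $X$ be a set of at most $k-1$ vertices. Since $R$ is $k$-connected, the cliques that avoid $X$ lie in one component of $G-X$. Suppose that $Q_i$ meets $X$ and that $y\geq1$ of its vertices lie outside $X$. These vertices have neighbors in at least $yr_i\geq k-(p_i-y)$ other cliques. At most $k-1-(p_i-y)$ other cliques meet $X$. So $Q_i\setminus X$ belongs to the same component, and $G$ is $k$-connected.
\end{proof}

Some hypothesis on $\alpha$ is needed in Theorem \ref{smallthm}. We believe that the first family below has been noticed before, and we claim no novelty for it. The second uses the odd cycle count of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}.

\begin{observation}\label{counter}
Conjecture \ref{small} fails in each of the following cases.
\begin{enumerate}[a)]
\item $k\geq4$, $\alpha=k-1$ and $n=2k-1$. Here $f(n,\alpha,k)=k^2-1$.
\item $\alpha=2$, $n$ is odd and $(5k+7)/3\leq n<2k$. Here $2f(n,2,k)\geq nk+(3n-5k-5)$.
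\end{enumerate}
\end{observation}

\begin{proof}
In (a), each vertex of a maximum independent set $S$ is adjacent to all $k$ vertices outside $S$. Also $G-S$ is connected, because $|S|<k$. So $G$ has at least $k(k-1)+(k-1)$ edges, and equality is attained when $G-S$ is a path. The conjectured value is $k^2-\lfloor k/2\rfloor$.

In (b), the complement $\overline G$ is triangle-free and has maximum degree at most $D=n-1-k$. We have
\[
2|E(G)|-nk=\sum_v\bigl(D-d_{\overline G}(v)\bigr),
\]
and every term is nonnegative. If $\overline G$ is bipartite, then one side has at most $(n-1)/2$ vertices, so the sum is at least $D\geq3n-5k-5$. Otherwise, a shortest odd cycle of $\overline G$ has length at least $5$, and every vertex has at most two neighbors on it. The vertices of this cycle then contribute at least $5D-2n=3n-5k-5$. By hypothesis, $3n-5k-5\geq2$.
\end{proof}

\section{Future Directions}

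For each $k$, our theorems leave only finitely many values of $f$ undetermined in the range of the Bougard--Joret conjecture. We know of no counterexample with $\alpha\geq3$ apart from those in Observation \ref{counter}(a).

\begin{question}
Does Conjecture \ref{small} hold for all $\alpha\geq3$ when $(n,\alpha)\neq(2k-1,k-1)$? What is $f(n,2,k)$ for odd $n<2k$?
\end{question}

Example \ref{square} shows that minimum graphs need not contain $\cT$ when $n$ is close to $k\alpha$.

\begin{question}
Which minimum graphs with $k\alpha\leq n<(k+1)\alpha$ do not contain $\cT$?
\end{question}

One can also weaken the hypothesis to $k$-edge-connectivity. Our lower bound uses vertex-connectivity only through the second statement of Theorem \ref{mainthm}. Using the first statement in \eqref{excess} instead shows that the answer is the same for $n\geq(k+1)\alpha$, and is smaller by at most one for $n\geq k\alpha$. The difference can occur: the Moser spindle is $3$-edge-connected with $n=7$, $\alpha=2$ and $11$ edges, while $f(7,2,3)=12$.

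Finally, Baumann and Briggs \cite{BB} replaced the bound on the independence number by a more general local condition, and connectivity can be imposed there as well.

\begin{question}
What is the least number of edges in a $k$-connected graph on $n$ vertices in which every $\ell$ vertices contain a clique of size $s$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} R. Aharoni and N. Linial, Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas, \emph{J. Combin. Theory Ser. A} 43 (1986), 196--204.

\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BB} S. Baumann and J. Briggs, A proof of the $(n,k,t)$-conjectures, arXiv preprint, 2022.

\bibitem{BJ} N. Bougard and G. Joret, Tur\'an's theorem and $k$-connected graphs, \emph{J. Graph Theory} 58 (2008), 1--13.

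\bibitem{Brouwer} A. E. Brouwer, Some lotto numbers from an extension of Tur\'an's theorem, Report ZW 152, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{Chr} J. Christophe et al., Linear inequalities among graph invariants: using GraPHedron to uncover optimal relationships, \emph{Networks} 52 (2008), 287--298.

\bibitem{Dirac} G. A. Dirac, A theorem of R. L. Brooks and a conjecture of H. Hadwiger, \emph{Proc. London Math. Soc.} (3) 7 (1957), 161--195.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, Graphs with prescribed degrees of vertices (in Hungarian), \emph{Mat. Lapok} 11 (1960), 264--274.

\bibitem{Faj} S. Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.} 21 (1978), 269--274.

\bibitem{GV} I. Gitler and C. E. Valencia, On bounds for some graph invariants, \emph{Bol. Soc. Mat. Mexicana} (3) 16 (2010).

\bibitem{Harary} F. Harary, The maximum connectivity of a graph, \emph{Proc. Nat. Acad. Sci. U.S.A.} 48 (1962), 1142--1146.

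\bibitem{KP1} T. Kelly and L. Postle, Fractional coloring with local demands and applications to degree-sequence bounds on the independence number, \emph{J. Combin. Theory Ser. B} 169 (2024).

\bibitem{KP2} T. Kelly and L. Postle, Improving the Caro--Wei bound and applications to Tur\'an stability, arXiv:2407.17363.

\bibitem{Ore} O. Ore, \emph{Theory of Graphs}, American Mathematical Society, 1962.

\bibitem{Turan} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{WK} D. L. Wang and D. J. Kleitman, On the existence of $n$-connected graphs with prescribed degrees ($n\geq2$), \emph{Networks} 3 (1973), 225--239.

\bibitem{Wang} S. Wang, Independent sets and balanced cycle-linkings in $2$-connected graphs, arXiv:2609.15637.

\bibitem{ZZ} I. E. Zverovich and V. E. Zverovich, Contributions to the theory of graphic sequences, \emph{Discrete Math.} 105 (1992), 293--303.

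\end{thebibliography}

\end{document}
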